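\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dM}{\partial M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[One-point blow-up of large conformal metrics]{One-point blow-up of large conformal metrics with prescribed Gaussian and geodesic curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $(M,g)$ be a compact surface with boundary and negative Euler characteristic. Let $f\not\equiv0$ and $h$ be smooth nonpositive functions on $M$ and $\partial M$, with $\max f=0$. With no further assumption, we prove that for all small $\mu,\lambda>0$ there is a large conformal metric with Gaussian curvature $f+\mu$ and geodesic curvature $h+\lambda$. These metrics have bounded total curvature. As $\mu,\lambda\to0$, at arbitrary relative rates, they blow up at exactly one point and form exactly one bubble. The bubble is a spherical cap or a flat disk if $f$ and $h$ have a common zero which is critical for $f$. It has nonconstant curvature if there are common zeros but none is critical, and it is a round sphere if there is no common zero.
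\end{abstract}
\maketitle

\section{Introduction}

The problem of prescribing the Gaussian curvature in a conformal class on a closed surface of negative Euler characteristic goes back to Berger \cite{Be} and to Kazdan and Warner \cite{KW}. A nonpositive function $f\not\equiv0$ is the curvature of exactly one conformal metric. If $\max f=0$ and $f$ is replaced by $f+\mu$ with $\mu>0$ small, a second solution appears, as shown by Ding and Liu \cite{DL}. Assuming that the maxima of $f$ are nondegenerate, Borer, Galimberti and Struwe \cite{BGS} found sequences of such ``large'' solutions that blow up at no more than four points, and Struwe \cite{St} proved that the bubbles are round spheres. Del Pino and Rom\'an \cite{dPR} constructed solutions concentrating at any given set of nondegenerate maxima.

Now let $(M,g)$ be a compact connected surface with $\dM\neq\emptyset$ and $\chi(M)<0$. The metric $e^{2u}g$ has Gaussian curvature $f+\mu$ and geodesic curvature $h+\lambda$ if and only if
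\begin{equation}\label{P}
\begin{cases}
-\Delta_g u+K_g=(f+\mu)e^{2u}&\text{in }M,\\
\partial_\nu u+\kappa_g=(h+\lambda)e^{u}&\text{on }\dM,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal. The solutions are the critical points in $H^1(M)$ of
\[
I_{\mu,\lambda}(u)=\int_M\Big(\frac12|\nabla u|^2+K_gu-\frac12(f+\mu)e^{2u}\Big)+\int_{\dM}\big(\kappa_gu-(h+\lambda)e^u\big).
\]
Throughout the paper we assume only that
\begin{equation}\label{hyp}
f\in C^\infty(M),\quad h\in C^\infty(\dM),\qquad f\not\equiv0,\quad \max f=0,\quad h\le0 .
\end{equation}
Then \eqref{P} has a unique solution for $\mu=\lambda=0$, and this solution persists as a local minimizer for small $\mu$ and $\lambda$; see \cite{Ch} and \cite[Theorems 1.1 and 1.2]{CCS}.

The closest earlier work is that of Caju, Cruz and Silva Santos \cite{CCS}. For nonconstant $f,h$ with $\max f=\max h=0$ they obtain a second solution for \emph{almost every} small $(\mu,\lambda)$. Their main result \cite[Theorem 1.4]{CCS} assumes that $f$ and $h$ have the same maximum points, and that these are nondegenerate and critical for $f$. It gives \emph{some} sequence of parameters, with $\mu_n/\lambda_n^2\to1$, along which the large solutions blow up at \emph{no more than three} points. The bubbles have constant curvatures, whose values are left undetermined. They ask what happens when the maximum points of $f$ and $h$ differ.

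Our first result removes all these restrictions.

\begin{theorem}\label{T1}
Assume \eqref{hyp}. There is $\varepsilon_0>0$ such that, for every $\mu,\lambda\in(0,\varepsilon_0)$, problem \eqref{P} has a solution $u^{\mu,\lambda}$, obtained by a mountain pass argument, which is not a local minimizer of $I_{\mu,\lambda}$. The metrics $\tilde g=e^{2u^{\mu,\lambda}}g$ satisfy
\begin{equation}\label{total}
\limsup_{(\mu,\lambda)\to(0,0)}\Big(\int_M|K_{\tilde g}|\,dv_{\tilde g}+\int_{\dM}|\kappa_{\tilde g}|\,ds_{\tilde g}\Big)\le2\pi|\chi(M)|+8\pi .
\end{equation}
Every sequence $(\mu_n,\lambda_n)\to(0,0)$ has a subsequence along which $u_n=u^{\mu_n,\lambda_n}$ blows up at exactly one point $p$, that is,
\[
\max_Mu_n\to\infty\qquad\text{and}\qquad u_n\to u_\infty\ \text{ in }C^\infty_{loc}(M\setminus\{p\}).
\]
Moreover $f(p)=0$, and $g_\infty=e^{2u_\infty}g$ has Gaussian curvature $f$, geodesic curvature $h$ and finite total curvature.
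\end{theorem}

The shape of the bubble depends on the sets
\[
Z=\{p\in\dM: f(p)=h(p)=0\},\qquad Z_0=\{p\in Z:\nabla f(p)=0\}.
\]
On $Z$ the tangential derivative of $f$ vanishes and $\partial_\nu f\ge0$. Hence exactly one of the following holds:
\begin{enumerate}
\item[(H1)] $Z_0\ne\emptyset$;
\item[(H2)] $Z\neq\emptyset$ and $\partial_\nu f>0$ on $Z$;
\item[(H3)] $Z=\emptyset$.
\end{enumerate}
We put
\[
\sigma=\sqrt{\mu+\lambda^2},\qquad \varrho=\operatorname{dist}(\cdot,\dM),\qquad m_\mu=\max_M\,(f+\mu)\varrho^{1/4}.
\]

\begin{theorem}\label{T2}
The subsequence in Theorem \ref{T1} can be chosen so that $\mu_n/\sigma_n^2\to c_\infty$ and $\lambda_n/\sigma_n\to d_\infty$, and so that the following holds. Write $g_n=e^{2u_n}g=e^{2\hat u_n}|dx|^2$ in suitable conformal coordinates centered at $p$, and let $A_n$ and $L_n$ be the area and the boundary length of $g_n$. There are $q_n\to p$, $r_n\to0$ and $\gamma\ge1$ such that $u_\infty+\gamma\log|x|$ is of class $H^1$ near $p$, and:
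\begin{enumerate}[(a)]
\item Under {\rm(H1)}, $p\in Z_0$, $\gamma=2$ and $g_\infty$ is complete. We have $q_n\in\dM$ and
\[
\hat u_n(q_n+r_ny)+\log(\sigma_nr_n)\to\log\frac{2}{1+2d_\infty y_2+|y|^2}\quad\text{in }C^\infty_{loc}(\overline{\R^2_+}).
\]
Here $\log r_n/\log\sigma_n\to1$, and $r_n/\sigma_n\to0$ if $\nabla^2f(p)\ne0$. Moreover $\mu_nA_n+\lambda_nL_n\to2\pi$, and
\[
I_{\mu,\lambda}(u^{\mu,\lambda})+2\pi\log\big(\lambda+\sqrt{\lambda^2+\mu}\big)
\]
has a finite limit as $(\mu,\lambda)\to(0,0)$.

\item Under {\rm(H2)}, $p\in Z$, $\gamma=3/2$ and $g_\infty$ is complete. We have $q_n\in\dM$ and $r_n=\sigma_n^2$, and $\hat u_n(q_n+r_ny)+\log(\sigma_nr_n)$ converges in $C^\infty_{loc}(\overline{\R^2_+})$ to a solution of
\begin{equation}\label{slow}
-\Delta w=(c_\infty-ay_2)e^{2w}\ \text{ in }\R^2_+,\qquad\partial_\nu w=d_\infty e^w\ \text{ on }\partial\R^2_+,
\end{equation}
where $a=-\partial_{x_2}f(p)>0$. Moreover
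\[
\lim_n(\mu_nA_n+\lambda_nL_n)=c_\infty\int_{\R^2_+}e^{2w}+d_\infty\int_{\partial\R^2_+}e^w=\frac{9\pi}4,
\]
and $I_{\mu,\lambda}(u^{\mu,\lambda})=\frac{9\pi}4\log\frac1\sigma+O(1)$.

\item Under {\rm(H3)}, $k_n=f(q_n)+\mu_n$ satisfies $k_n\varrho(q_n)^{1/4}\ge m_{\mu_n}/C$. We have $\varrho(q_n)/r_n\to\infty$ and
\[
\hat u_n(q_n+r_ny)+\log(\sqrt{k_n}\,r_n)\to\log\frac2{1+|y|^2}\quad\text{in }C^\infty_{loc}(\R^2).
\]
Moreover $\int_MK_{g_n}^+dv_{g_n}+\int_{\dM}\kappa_{g_n}^+ds_{g_n}\to4\pi$ and $I_{\mu,\lambda}(u^{\mu,\lambda})=-2\pi\log m_\mu+O(1)$.

If $f$ has an interior zero, then $p\notin\dM$, $k_n/\mu_n\to1$, $\gamma=2$ and $g_\infty$ is complete. Otherwise $p\in\dM$, $\gamma=1$ and $g_\infty$ is not complete.
\end{enumerate}
\end{theorem}

In each case the bubble carries all the positive curvature in the limit, so there is no second bubble. The hypotheses of \cite[Theorem 1.4]{CCS} imply (H1). In the notation of that theorem, part (a) gives $N=1$ and shows that both undetermined curvatures equal $1$.

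Parts (b) and (c) answer the question raised in \cite{CCS}, and they show that new phenomena occur outside (H1). Under (H2) a ``slow'' bubble does form. It is a nonradial relative of the metrics of curvature $1-|x|^p$, $p<2$, studied by Bernardini \cite{Br}; see also \cite{HM}. In the last case of (c), no other choice of solutions could give a complete limit of finite total curvature. Indeed, if $h(p)<0$, finite total curvature forces the boundary to have finite length near $p$. We do not classify all solutions of \eqref{P}, nor the solutions of \eqref{slow}.

The main obstacle to existence for every $(\mu,\lambda)$ is that area and length may diverge together where the Gaussian curvature is negative and the geodesic curvature is positive \cite{LMR}. For this reason the monotonicity trick is used in \cite{CCS,LMR,LRR}. We subtract instead a convex function of $\mu\cdot\text{area}+\lambda\cdot\text{length}$ from the energy. This restores the Palais--Smale condition. A capacity estimate then shows that the resulting critical points have one bubble, and a comparison of energies up to $o(1)$ shows that the added term vanishes on them.

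Several ideas come from earlier work. Our proof of the Palais--Smale condition is modeled on \cite{DL}. Capacity estimates in the neck go back to \cite{DJLW}. Sharp energy bounds were used to obtain a single bubble for other equations by Huang, Lucia and Tarantello \cite{HLT} and by Li \cite{Li}. The doubly logarithmic correction in our test functions appears in \cite{dPR}, and paths obtained by rescaling a solution are used in \cite{JT}. A Pohozaev identity excludes slow bubbles in \cite{HM,CCS}. The quantity $\kappa+\sqrt{\kappa^2+K}$ also governs blow-up on the disk \cite{JLMR}.

Section \ref{S2} collects some preliminary results. In Section \ref{S3} we find a saddle-type critical point of the modified functional and estimate its level. Section \ref{S4} contains the blow-up analysis and the proofs of both theorems.

\section{Preliminary results}\label{S2}

\subsection{The variational setting}
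We take as background metric the solution for $\mu=\lambda=0$, so that from now on $K_g=f$ and $\kappa_g=h$. This changes $u$ by a fixed function and the energy by a fixed constant. We write $K=f+\mu$ and $\kappa=h+\lambda$, and $\|\cdot\|$ denotes the norm of $L^2(M)$. Set
\begin{gather*}
A(u)=\int_Me^{2u},\qquad L(u)=\int_{\dM}e^u,\\
\ell(u)=\int_M|f|u+\int_{\dM}|h|u,\qquad X(u)=\int_M|f|e^{2u}+\int_{\dM}|h|e^u,\\
P(u)=\frac12\int_M|f|(e^{2u}-1-2u)+\int_{\dM}|h|(e^u-1-u).
\end{gather*}
Up to a fixed constant, $I_{\mu,\lambda}$ equals
\[
I=J-\frac\mu2A-\lambda L,\qquad\text{where}\quad J(u)=\frac12\|\nabla u\|^2+P(u).
\]
The functional $J$ is convex and nonnegative, $J(0)=0$, and $\ell(1)=2\pi|\chi(M)|>0$.

Fix a closed disk $B_*\subset\{f<0\}\setminus\dM$, and let $u_*$ be the mean of $u$ over $B_*$. The inequalities of Poincar\'e and Jensen give
\begin{equation}\label{poinc}
\|u-u_*\|_{H^1}+|\ell(u)-\ell(1)u_*|\le C\|\nabla u\|,\qquad e^{2u_*}\le C\int_{B_*}e^{2u}.
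\end{equation}
Similarly $P(u)\ge c(e^{2u_*}-1-2u_*)$, so the sublevel sets of $J$ are bounded.

By the Moser--Trudinger inequality and its trace version, $u\mapsto e^u$ is a compact map from $H^1(M)$ into $L^q(M)$ and into $L^q(\dM)$, for each $q<\infty$. We never need the sharp constants. Together with elliptic regularity, this shows that solutions which are locally bounded in $H^1$ are locally bounded in every $C^k$.

We argue along sequences $(\mu_n,\lambda_n)\to(0,0)$, pass to subsequences freely, and often drop the index $n$. Constants $c,C>0$ do not depend on $n$. A bound that holds along a subsequence of every sequence holds uniformly for small parameters.

\subsection{Logarithmic cut-off functions}
For each $p\in M$ we fix a small conformal chart centered at $p$, defined on $B_{8r_0}$ or on $B^+_{8r_0}=B_{8r_0}\cap\{x_2\ge0\}$, with $r_0<1$. We normalize it so that $g=e^{2\varphi}|dx|^2$ with $\varphi(0)=0$. We let $\bar u(q,r)$ be the mean of $u$ over the circle $|x-q|=r$. In a boundary chart, $u$ is first extended evenly.

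For $0\le r_1\le r_2$ let
\[
\Lambda(q;r_1,r_2)(x)=\log^+\frac{r_2}{\max\{r_1,|x-q|\}},
\]
extended by zero. Let $\omega=\pi$ if $q\in\dM$, and $\omega=2\pi$ if $B_{r_2}(q)$ does not meet $\dM$. If $r_1>0$, then $\Lambda=\Lambda(q;r_1,r_2)$ satisfies
\begin{equation}\label{cap}
\int_M\nabla u\cdot\nabla\Lambda=\omega\big(\bar u(q,r_1)-\bar u(q,r_2)\big),\qquad\|\nabla\Lambda\|^2=\omega\log\frac{r_2}{r_1}.
\end{equation}
In particular $|\bar u(q,r_1)-\bar u(q,r_2)|\le\|\nabla u\|\sqrt{\log(r_2/r_1)}$. Combining this with the Moser--Trudinger inequality on an annulus rescaled to unit size, we obtain the following.

\begin{lemma}\label{dyadic}
Let $z$ be defined on an annulus or a half-annulus centered at $0$, with $\|\nabla z\|_{L^2}+|\bar z(0,\rho)|\le C_0$ for some $\rho$. For $|k|\le4$, the means of $e^{kz}$ over $\{r\le|y|\le2r\}$ and over its flat boundary are at most $\exp\big(C\sqrt{1+|\log(r/\rho)|}\big)$, where $C=C(C_0)$.
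\end{lemma}

\subsection{The limit problems}
For $\gamma>1$ let $\mathcal D_\gamma$ be the set of $w\in H^1_{loc}(\overline{\R^2_+})$ such that $\nabla(w+\gamma\log^+|y|)\in L^2$. By Lemma \ref{dyadic}, $A(w)=\int_{\R^2_+}e^{2w}$ and $L(w)=\int_{\partial\R^2_+}e^w$ are finite on $\mathcal D_\gamma$.

\begin{lemma}\label{poho}
Let $w\in\mathcal D_\gamma$ be a smooth solution of $-\Delta w=\mathcal Fe^{2w}$ in $\R^2_+$, $\partial_\nu w=\mathcal He^w$ on $\partial\R^2_+$, where $\mathcal F$ is smooth, $\mathcal Fe^{2w}\in L^1$ and $\mathcal H$ is constant. Then
\[
\int\mathcal Fe^{2w}+\mathcal HL(w)=\pi\gamma,\qquad\int(y\cdot\nabla\mathcal F)e^{2w}=\pi\gamma(\gamma-2),
\]
the second identity holding whenever its integrand is in $L^1$. The same is true on $\R^2$, with $2\pi$ in place of $\pi$ and no boundary term.
\end{lemma}

\begin{proof}
By integrability, there is a sequence of radii $R\to\infty$ along which
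\[
R\int_{|y|=R}\big(|\nabla(w+\gamma\log|y|)|^2+|\mathcal F|e^{2w}\big)+Re^{w(R,0)}+Re^{w(-R,0)}\to0 .
\]
Integrating the equation over $B_R^+$ gives the first identity. Multiplying it by $y\cdot\nabla w$ and integrating by parts gives
\[
\int\Big(\mathcal F+\frac12y\cdot\nabla\mathcal F\Big)e^{2w}+\mathcal HL(w)=\frac\pi2\gamma^2 .
\]
The second identity follows by subtraction.
\end{proof}

We use two classification theorems. By \cite{CL}, every solution of $-\Delta w=e^{2w}$ in $\R^2$ with finite area equals $\log\frac2{1+|y|^2}$, up to a translation and a dilation $w\mapsto w(\rho\,\cdot)+\log\rho$. By \cite{LZ,Zh,GM}, if $d\in[0,1]$, then every solution of $-\Delta w=(1-d^2)e^{2w}$ in $\R^2_+$, $\partial_\nu w=de^w$ on $\partial\R^2_+$, with finite area and length equals
\begin{equation}\label{wd}
w_d(y)=\log\frac2{1+2dy_2+|y|^2},
\end{equation}
up to a horizontal translation and a dilation. Note that $L(w_d)=2\pi$ and $A(w_d)=2\pi/(1+d)$.

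\begin{lemma}\label{complete}
Let $e^{2v}g$ be a smooth metric on $M\setminus\{p\}$ with curvatures $f$ and $h$, and with $X(v)<\infty$. Suppose that $1<\gamma\le2$, and that near $p$ we have $v+\gamma\log|x|\in H^1$, $|f|\le C|x|^{2\gamma-2}$ and $|h|\le C|x|^2$. Then $e^{2v}g$ is complete.
\end{lemma}

\begin{proof}
The function $z=v+\varphi+\gamma\log|x|$ solves $-\Delta z=fe^{2(v+\varphi)}$ and $\partial_\nu z=he^{v+\varphi}$. Rescale $\{r/2\le|x|\le4r\}$ to unit size and put $t=\sqrt{|\log r|}$. The rescaled right-hand sides are bounded in $L^1$. They are also bounded pointwise by $Ce^{2z}$ and $Ce^z$, so their $L^2$ norms are at most $e^{Ct}$ by Lemma \ref{dyadic}.

Splitting the logarithmic kernel at distance $e^{-C't}$, with $C'$ large, we see that their Neumann potential is $O(t)$. The difference between $z$ and this potential is harmonic after even reflection, and its $L^1$ norm is $O(t)$. Hence $|z|\le C\sqrt{|\log|x||}$, and $e^v\ge1/|x|$ near $p$.
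\end{proof}

\section{Existence of a saddle-type critical point}\label{S3}

\subsection{The modified functional}
Let
\[
(\gamma,\beta)=(2,2\pi)\ \text{ under (H1)},\qquad(\gamma,\beta)=\Big(\frac32,\frac{9\pi}4\Big)\ \text{ under (H2)},
\]
and in these two cases let $\Phi(t)=\big((t-2\beta)^+\big)^5$. Under (H3) let $\Phi\equiv0$. Define
\[
G=\mu A+\lambda L,\qquad\cI=I-\Phi(G).
\]
A critical point $u$ of $\cI$ is a smooth solution of \eqref{P} with parameters
\[
\mu'=(1+2\eta)\mu,\qquad\lambda'=(1+\eta)\lambda,\qquad\text{where }\eta=\Phi'(G(u))\ge0 .
\]
Testing the equation with $\min\{u,0\}$ and with $1$ gives
\begin{equation}\label{GB}
u\ge0,\qquad X(u)=\ell(1)+\mu'A(u)+\lambda'L(u)\ge(1+\eta)G(u).
\end{equation}
In particular $\eta\le X(u)$, since $G>1$ whenever $\eta>0$.

Under (H1) and (H2) we put $Y=X$ and $\Omega=\emptyset$. Under (H3) the zero sets of $f$ and $h$ are disjoint. We then fix smooth $\psi,\zeta:M\to[0,1]$ such that $\psi=1$ near $\{f=0\}$, $\psi=0$ near $\{h=0\}\cup B_*$, $\zeta=1$ near $\{h=0\}$, and $\operatorname{supp}\zeta\subset\{\psi=0\}$. We put
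\[
\Omega=\operatorname{supp}(1-\psi),\qquad Y(u)=\int_M(1-\psi)e^{2u}+\int_{\dM}\psi e^u,
\]
and we take the charts at the zeros of $f$ disjoint from $\Omega$. For small parameters there is $c_1>0$ such that
\begin{equation}\label{signs}
K\le-c_1\ \text{ on }\Omega,\qquad\kappa\le-c_1\ \text{ on }\dM\cap\operatorname{supp}\psi,\qquad\kappa^+\le\lambda\zeta .
\end{equation}
In all three cases $Y(u)\ge c\int_{B_*}e^{2u}$.

\begin{lemma}\label{coerc}
There are $\xi\in C^\infty(M)$ and $c_0,C>0$ such that, for small $\mu,\lambda$ and all $u\in H^1(M)$,
\[
\cI(u)-d\cI(u)\xi\ge\frac12\|\nabla u\|^2-\frac18\int_\Omega|\nabla u|^2-\ell(u)+c_0Y(u)-C .
\]
\end{lemma}

\begin{proof}
Under (H1) or (H2) take $\xi=1/4$, and write $\eta=\Phi'(G)$. We have
\[
\cI(u)\ge\tfrac12\|\nabla u\|^2-\ell(u)+\tfrac12X-G-\Phi(G)-C,\qquad d\cI(u)1\le X-\eta G .
\]
Since $\eta G\ge5\Phi(G)$, we get $\frac14\eta G-\Phi(G)-G\ge\frac14\Phi(G)-G\ge-C$. The claim follows.

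Under (H3) take $\xi=\psi/2$. Up to a constant, the left-hand side equals
\[
\frac12\|\nabla u\|^2-\ell(u)-\frac12\int_M\nabla u\cdot\nabla\psi-\frac12\int_M(1-\psi)Ke^{2u}-\int_{\dM}\Big(1-\frac\psi2\Big)\kappa e^u .
\]
By \eqref{signs}, the last two terms are together at least $\frac{c_1}2Y-\lambda\int_{\dM}\zeta e^u$. The trace inequality in $W^{1,1}$ gives
\[
\int_{\dM}\zeta e^u\le C\int_{\{\psi=0\}}e^u(1+|\nabla u|)\le C\Big(1+Y+\int_\Omega|\nabla u|^2\Big).
\]
As $\lambda$ is small and $\nabla\psi$ is supported in $\Omega$, the claim follows.
\end{proof}

Let $\Gamma$ be the set of paths in $H^1(M)$ that join $0$ to $\{\cI\le-2\}$, and define
\[
E_{\mu,\lambda}=\inf_{\mathfrak p\in\Gamma}\max_t\cI(\mathfrak p(t)).
\]

\begin{proposition}\label{MP}
For small $\mu,\lambda>0$ the number $E_{\mu,\lambda}$ is a critical value of $\cI$, and $E_{\mu,\lambda}\to\infty$ as $(\mu,\lambda)\to(0,0)$. Every critical point $u$ at this level satisfies
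\begin{equation}\label{rough}
\|u\|_{H^1}^2+Y(u)\le CE_{\mu,\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{coerc} and \eqref{poinc}, along a Palais--Smale sequence
\[
\tfrac38\|\nabla u\|^2-C\|\nabla u\|+ce^{2u_*}-\ell(1)u_*\le C .
\]
So the sequence is bounded, and it has a convergent subsequence by the compactness of $u\mapsto e^u$.

The set $\Gamma$ is not empty, because $\cI(t\phi)\to-\infty$ as $t\to\infty$ for any smooth $\phi\ge0$, $\phi\not\equiv0$, supported in $\{K>0\}\setminus\dM$. Given $N>1$, the set $\{J\le N\}$ is bounded, so $\cI\ge J-1$ on it for small parameters. Every path in $\Gamma$ therefore crosses $\{J=N\}$, and $E_{\mu,\lambda}\ge N-1>\cI(0)$. The mountain pass theorem \cite{AR} now applies. Finally, \eqref{rough} follows from Lemma \ref{coerc}, \eqref{poinc} and $u\ge0$.
\end{proof}

\subsection{The mountain pass level under (H1) and (H2)}
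We call a triple $(p,v,w)$ \emph{admissible} if:
\begin{itemize}
\item $p\in Z_0$ under (H1), and $p\in Z$ under (H2);
\item $v-\gamma\Lambda(0;0,r_0)\in H^1(M)$ and $X(v)<\infty$;
\item $w\in\mathcal D_\gamma$, and $\int y_2e^{2w}<\infty$ under (H2).
\end{itemize}
Let $a=\partial_\nu f(p)$. Under (H1) we have $a=0$, and terms containing $a$ are omitted. Define the renormalized energies
\begin{align*}
W_p(v)&=\frac12\|\nabla(v-\gamma\Lambda(0;0,r_0))\|^2-\pi\gamma\bar v(0,r_0)-\frac{\pi\gamma^2}2\log r_0+P(v),\\
U(w)&=\frac12\int_{\R^2_+}|\nabla(w+\gamma\log^+|y|)|^2+\pi\gamma\bar w(0,1)+\frac a2\int_{\R^2_+}y_2e^{2w}.
\end{align*}
They arise from the following identity. Let $u\in H^1(M)$, let $q\in\dM$ be close to $p$, and let $s,\delta>0$ be small, with $\delta=s^2$ under (H2). If $w(y)=u(q+\delta y)+\log(s\delta)$, then \eqref{cap} gives
\begin{equation}\label{split}
\begin{split}
\frac12\|\nabla u\|^2={}&\beta\log\frac1s+\frac12\|\nabla(u-\gamma\Lambda(q;\delta,r_0))\|^2\\
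&+\pi\gamma\big(\bar w(0,1)-\bar u(q,r_0)\big)-\frac{\pi\gamma^2}2\log r_0 .
\end{split}
\end{equation}
Here we used that $\pi\gamma\log\frac1{s\delta}-\frac{\pi\gamma^2}2\log\frac1\delta=\beta\log\frac1s$ in both cases.

\begin{lemma}\label{glue}
Assume {\rm(H1)} or {\rm(H2)}. Let $(\mu_n,\lambda_n)\to(0,0)$ with $\mu_n/\sigma_n^2\to c_\infty$ and $\lambda_n/\sigma_n\to d_\infty$, and write $E_n=E_{\mu_n,\lambda_n}$. For every admissible triple,
\[
\limsup_n\Big(E_n-\beta\log\frac1{\sigma_n}\Big)\le W_p(v)+U(w)+\max_{\tau>0}\Big(\beta\log\tau-\frac{c_\infty}2A(w)\tau^2-d_\infty L(w)\tau\Big).
\]
Admissible triples exist, so $E_n\le\beta\log(1/\sigma_n)+C$.
\end{lemma}

\begin{proof}
Near $p$ we have $|f|\le ax_2+C|x|^2\le C|x|^{2\gamma-2}$ and $|h|\le C|x|^2$. Let
\[
\theta(r)=-\tfrac34\log(1+|\log r|).
\]
Then $\theta(1/r)=\theta(r)$, and both $\int_0^\infty r\theta'(r)^2dr$ and $\int_0^\infty e^{2\theta}dr/r$ are finite. Put $\rho=\min\{|x|,r_0\}$, extended by $r_0$ to $M$, and $\rho'=\max\{|y|,1\}$. The functions $\theta(\rho)-\gamma\log\rho$ and $\theta(\rho')-\gamma\log\rho'$ then form an admissible triple with $p$.

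\medskip\noindent{\bf Step 1: normalization of the tails.} Write $v=z-\gamma\log\rho$ with $z\in H^1(M)$. For $i\ge1$ set
\[
z^i=\max\big\{\min\{z,\,2\theta(\rho)+i\},\ \theta(\rho)-i\big\},\qquad v^i=z^i-\gamma\log\rho .
\]
Near $p$ we have $z^i=\theta(|x|)-i$. Moreover the sets $\{z^i\neq z\}$ decrease to a null set, and
\[
|z^i|\le|z|+2|\theta(\rho)|,\qquad|\nabla z^i|\le|\nabla z|+2|\nabla\theta(\rho)|,\qquad e^{z^i}\le e^z+e^{\theta(\rho)}.
\]
By dominated convergence, $z^i\to z$ in $H^1$ and $W_p(v^i)\to W_p(v)$. The same construction with $\rho'$ gives functions $w^j$ such that $w^j=-\gamma\log|y|+\theta(|y|)-j$ for large $|y|$, and such that $U(w^j)$, $A(w^j)$, $L(w^j)$ converge to $U(w)$, $A(w)$, $L(w)$.

\medskip\noindent{\bf Step 2: gluing.} Under (H2) take $i=j$ and $\delta=s^2$. Under (H1) take $i\ge j$ and $\delta=e^{j-i}s$. For small $s>0$ define
\[
V_s(x)=w^j(x/\delta)-\log(s\delta)\ \text{ if }|x|\le\sqrt\delta,\qquad V_s=v^i\ \text{ elsewhere}.
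\]
The two expressions agree on $|x|=\sqrt\delta$, and $s\mapsto V_s$ is continuous in $H^1(M)$. As $s\to0$ we have $\ell(V_s)\to\ell(v^i)$ and
\[
s^2A(V_s)\ge A(w^j)-o(1),\qquad sL(V_s)\ge L(w^j)-o(1).
\]
The region $|x|\le\sqrt\delta$ contributes at most $C(\delta/s)L(w^j)$ to $\int_{\dM}|h|e^{V_s}$. Its contribution to $\int_M|f|e^{2V_s}$ is at most
\[
C\frac{\delta^2}{s^2}\int|y|^2e^{2w^j}\ \text{ under (H1)},\qquad a\int y_2e^{2w^j}+C\sqrt\delta\int|y|e^{2w^j}\ \text{ under (H2)}.
\]
These integrals are finite by the choice of $\theta$.

Given $\varepsilon>0$, choose $j$ large and then, under (H1), choose $i-j$ large. By \eqref{split} there is $s_0>0$ such that for $0<s\le s_0$,
\begin{gather*}
J(V_s)\le\beta\log\frac1s+W_p(v)+U(w)+\varepsilon,\\
s^2A(V_s)\ge(1-\varepsilon)A(w),\qquad sL(V_s)\ge(1-\varepsilon)L(w).
\end{gather*}

\medskip\noindent{\bf Step 3: the path.} Join $0$ to $V_{s_0}$ by a segment, and then follow $V_s$ as $s$ decreases. On the segment, $\cI\le J\le J(V_{s_0})$ by convexity, and this bound does not depend on $n$. On the remaining part write $s=\sigma_n/\tau$. Then
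\[
\cI(V_s)\le\beta\log\frac\tau{\sigma_n}+W_p(v)+U(w)+\varepsilon-(1-\varepsilon)\Big(\frac{\mu_n}{2\sigma_n^2}A(w)\tau^2+\frac{\lambda_n}{\sigma_n}L(w)\tau\Big),
\]
which tends to $-\infty$ as $s\to0$. Since $c_\infty+d_\infty^2=1$, the lemma follows by letting $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{The mountain pass level under (H3)}

\begin{lemma}\label{upper3}
Under {\rm(H3)}, $E_{\mu,\lambda}\le-2\pi\log m_\mu+C\le C\log(1/\mu)$.
\end{lemma}

\begin{proof}
There is a point within distance $c\mu$ of a zero of $f$ at which $\varrho\ge c\mu$ and $K\ge\mu/2$. Hence $m_\mu\ge c\mu^{5/4}$, which gives the second inequality.

Let $x_0$ be a maximum point of $K\varrho^{1/4}$, and put $k=K(x_0)\in(0,\mu]$. Along a sequence, $x_0$ tends to a zero $p$ of $f$, and we work in the chart at $p$. If $p\in\dM$, write $x_0=q+(0,D)$ with $q\in\dM$, and let $\Lambda_1=\Lambda(q;2D,r_0)$. Otherwise let $D=r_0$ and $\Lambda_1=0$. In both cases $D$ is comparable to $\varrho(x_0)$.

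Since $\varrho$ is Lipschitz, maximality gives $|\nabla K(x_0)|\le Ck/D$. Writing $r=|x-x_0|$, we obtain on $B_D(x_0)$
\[
K\ge k(1-Cr/D)-Cr^2,\qquad\text{and hence}\qquad K^-\le Cr^2/D^2 .
\]
Let $\delta=D\sqrt k/R$, with $R$ a large constant, so that $K\ge k/2$ on $B_\delta(x_0)$. Put $\Lambda_2=\Lambda(x_0;\delta,D)$ and
\[
\Theta_i=2\log\big(1+\min\{\Lambda_i,\ \max\Lambda_i-\Lambda_i\}\big),\qquad\phi=\Lambda_1-\Theta_1+2\Lambda_2-\Theta_2 .
\]
Then $\phi\ge-C$, and $\phi$ is equal to its maximum $\log(D/\delta^2)+O(1)$ on $B_\delta(x_0)$. On $B_D(x_0)\setminus B_\delta(x_0)$ we have $e^\phi\le CDr^{-2}e^{-\Theta_2}$. Outside $B_D(x_0)$ we have $e^\phi\le Ce^{-\Theta_1}/\max\{|x-q|,D\}$ if $p\in\dM$, and $\phi=0$ otherwise. Integrating in the variable $\log r$ gives
\[
\int_MK^-e^{2\phi}+\int_{\dM}\kappa^-e^\phi\le C,\qquad\int_{B_\delta(x_0)}Ke^{2\phi}\ge cR^2,
\]
with $c$ and $C$ independent of $R$. Fix $R$ so that $cR^2/2\ge C+1$.

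We have $\|\nabla\Theta_i\|\le C$, and $\int\nabla\Lambda_i\cdot\nabla\Theta_i=0$ by \eqref{cap}. Therefore
\[
\frac12\|\nabla\phi\|^2=\frac\pi2\log\frac1D+4\pi\log\frac D\delta+O(1)=-2\pi\log m_\mu+O(1)\le C\max\phi .
\]
For $0\le t\le1$ we get $I(t\phi)\le\frac12\|\nabla\phi\|^2+C$. For $t\ge1$ put $\tau=(t-1)\max\phi$. Since $e^{t\phi}\le e^\tau e^\phi$, with equality on $B_\delta(x_0)$,
\[
I(t\phi)\le\frac{t^2}2\|\nabla\phi\|^2+Ct-e^{2\tau}\le\frac12\|\nabla\phi\|^2+C(1+\tau^2)-e^{2\tau}.
\]
So the ray $t\mapsto t\phi$ gives the required bound.
\end{proof}

\section{Blow-up analysis and proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

Let $(\mu_n,\lambda_n)\to(0,0)$, with $\mu_n/\sigma_n^2\to c_\infty$ and $\lambda_n/\sigma_n\to d_\infty$. Let $u=u_n$ be \emph{any} critical point of $\cI$ at the level $E=E_n$.

\subsection{A capacity estimate}
Under (H1) and (H2), let $x_n$ be a maximum point of $u$ and put $k=(1+\eta)^2\sigma^2$, so that $\mu'\le k$ and $\lambda'\le\sqrt k$. Under (H3), let $x_n$ be a maximum point of $K^+e^{2u}$ and put $k=K(x_n)\in(0,\mu]$. Define $T$ and $\delta$ by
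\[
T=\frac12\log\frac1k,\qquad u(x_n)=T+\log\frac1\delta .
\]
We may assume that $x_n\to p$, and we work in the chart at $p$. Under (H3) we have $f(p)=0$, so $\kappa<0$ in the chart.

In all cases $-\Delta u\le C(1+\delta^{-2})$ and $\partial_\nu u\le C(1+\delta^{-1})$ in the chart. Thus the evenly extended function
\[
u+C(1+\delta^{-2})|x-x_n|^2+C(1+\delta^{-1})|x_2|
\]
is subharmonic, and
\begin{equation}\label{mean}
u(x_n)\le\bar u(x_n,r)+C\qquad\text{for }0<r\le\min\{\delta,r_0\}.
\end{equation}

\begin{lemma}
We have $\delta\to0$.
\end{lemma}

\begin{proof}
Otherwise \eqref{mean} and \eqref{rough} give $u(x_n)\le C\sqrt E$ along a subsequence.

Under (H1) or (H2) we have $\eta\le CE\le C\log(1/\sigma)$. By convexity,
\[
E\le J(u)\le dJ(u)u=\mu'\int_Mue^{2u}+\lambda'\int_{\dM}ue^u\to0 .
\]
This contradicts $E\to\infty$.

Under (H3), Lemma \ref{upper3} gives $\max K^+e^{2u}\le\mu e^{C\sqrt E}\to0$. Testing the equation with $e^u-1$, and using \eqref{signs}, we find
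\[
\int_Me^u|\nabla u|^2+\int_MK^-(e^{2u}-1)(e^u-1)\le o(1)\int_Me^u+\lambda\int_{\dM}(\zeta e^{2u}+e^u).
\]
Let $Q=\|e^{u/2}\|_{H^1}^2+\int_M(1-\psi)e^{3u}$. The left-hand side is at least $cQ-C$. The right-hand side is $o(1)Q$, because
\[
\int_{\dM}\zeta e^{2u}\le C\int_{\{\psi=0\}}e^{2u}(1+|\nabla u|)\le CQ .
\]
So $Q$ is bounded. As $u\ge0$, the function $u$ is bounded in $H^1$, again contradicting $E\to\infty$.
\end{proof}

We now compare $u$ with a function having two logarithmic slopes. The constants are given by the following table.
\[
\begin{array}{ll|cccc}
&&\hat\gamma&\hat\beta&\alpha_1&\alpha_2\\\hline
\text{(i)}&\text{(H1) holds and }p\in\dM&2&2\pi&0&\pi\\
\text{(ii)}&\text{(H2) holds and }p\in Z&3/2&9\pi/4&0&63\pi/64\\
\text{(iii)}&\text{all other cases}&1&4\pi&\pi/2&0
\end{array}
\]
In each row $\alpha_1=\hat\beta+\frac\pi2\hat\gamma^2-\hat\beta\hat\gamma$ and $\alpha_2=\hat\beta-\hat\beta^2/4\pi$.

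If $p\in\dM$, let $q$ be the projection of $x_n$ onto $\{x_2=0\}$, and put
\[
D=\max\{|x_n-q|,\delta\},\qquad\phi=\hat\gamma\Lambda(q;2D,r_0)+\frac{\hat\beta}{2\pi}\Lambda(x_n;\delta,D),\qquad b_1=\bar u(q,2D).
\]
If $p\notin\dM$, put $D=r_0$ and $b_1=\bar u(x_n,r_0)$, and omit the first term of $\phi$. In both cases set
\[
z=u-\phi,\qquad b_2=\bar u(x_n,\delta),\qquad S_1=\log\frac1D,\qquad S_2=\log\frac D\delta .
\]

\begin{proposition}\label{key}
Let $\cN=1+\|\nabla z\|+\log(1+Y(u))$. Then $\|z\|_{H^1}\le C\cN$ and
\begin{equation}\label{keyineq}
\begin{split}
E\ge{}&\hat\beta T+\alpha_1S_1+\alpha_2S_2+\frac14\|\nabla z\|^2+\frac{c_0}2Y(u)\\
&+|b_2-u(x_n)|+(\hat\beta-\pi\hat\gamma)|\hat\gamma S_1-b_1|-C .
\end{split}
\end{equation}
In cases {\rm(ii)} and {\rm(iii)} we also have $b_1\le\hat\gamma S_1+C\cN$.
\end{proposition}

\begin{proof}
Since $0\le\phi\le C\log(C/|x-x_n|)$ in the chart, $\phi$ is bounded in $L^1(M)$ and in $L^1(\dM)$. With $u\ge0$ and \eqref{poinc}, this gives $\|z\|_{H^1}+|\ell(u)|\le C\cN$. In particular, the mean of $u$ over the outer circle of radius $r_0$ is $O(\cN)$.

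If $p\in\dM$, then $\phi$ takes the same constant value on the circles $|x-q|=2D$ and $|x-x_n|=D$. The scale invariant trace and Poincar\'e inequalities on $B_{2D}(q)$, applied to $z$, give
\begin{equation}\label{twocircles}
\bar u(x_n,D)=b_1+O(\|\nabla z\|).
\end{equation}
This is trivially true if $p\notin\dM$.

Next we prove the bound for $b_1$ in cases (ii) and (iii). If $p\notin\dM$, it follows from $b_1=O(\cN)$. If $p\in\dM$, then $\phi$ has bounded oscillation on $\{2D\le|x-q|\le4D\}$. So the mean of $u$ over the part $\Sigma$ of this set where $x_2\ge D$, and its mean over the flat boundary $\Sigma'$ of this set, are both $b_1+O(\cN)$. In case (ii) we have $|f|\ge cx_2$, and so $Y\ge cD\int_\Sigma e^{2u}$. In case (iii), either $Y\ge c\int_\Sigma e^{2u}$ or $Y\ge c\int_{\Sigma'}e^u$. In each case Jensen's inequality gives $b_1\le\hat\gamma S_1+C\cN$.

The gradients of the two terms of $\phi$ have disjoint supports. By \eqref{cap} and \eqref{twocircles},
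\begin{align*}
\frac12\|\nabla u\|^2&=\frac12\|\nabla z\|^2+\int_M\nabla u\cdot\nabla\phi-\frac12\|\nabla\phi\|^2\\
&=\frac12\|\nabla z\|^2+\pi\hat\gamma b_1+\hat\beta(b_2-b_1)-\frac\pi2\hat\gamma^2S_1-\frac{\hat\beta^2}{4\pi}S_2+O(\cN).
\end{align*}
Since $u(x_n)=T+S_1+S_2$, the last line equals
\[
\frac12\|\nabla z\|^2+\hat\beta T+\alpha_1S_1+\alpha_2S_2+\hat\beta(b_2-u(x_n))+(\hat\beta-\pi\hat\gamma)(\hat\gamma S_1-b_1)+O(\cN).
\]
Now $b_2-u(x_n)\ge-C$ by \eqref{mean}. Also $\hat\beta=\pi\hat\gamma$ in case (i), while $\hat\gamma S_1-b_1\ge-C\cN$ in the other cases. So both terms may be replaced by their absolute values, with an error $O(\cN)$. We insert the result in Lemma \ref{coerc}, noting that $\nabla u=\nabla z$ on $\Omega$. The errors are absorbed by $\frac18\|\nabla z\|^2+\frac{c_0}2Y+C$, and \eqref{keyineq} follows.
\end{proof}

\subsection{Proof of the theorems under (H1) and (H2)}\label{S42}
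We divide the argument into five steps.

\medskip\noindent{\bf Step 1: there is one blow-up point.}
Since $\eta\le X=Y$, we have $T\ge\log(1/\sigma)-\log(1+Y)$. On the other hand $E\le\beta\log(1/\sigma)+C$ by Lemma \ref{glue}, and $\beta<4\pi$. Hence \eqref{keyineq} excludes case (iii). Therefore $p\in\dM$, $(\hat\gamma,\hat\beta)=(\gamma,\beta)$, and
\[
\|z\|_{H^1}+X(u)+\eta+G(u)+S_2+|b_2-u(x_n)|+(\beta-\pi\gamma)|\gamma S_1-b_1|\le C .
\]
As $S_2$ is bounded, it follows that
\begin{equation}\label{bdd}
\|u-\gamma\Lambda(q;\delta,r_0)\|_{H^1}\le C,\qquad\bar u(q,\delta)=\log\frac1{\sigma\delta}+O(1)=b_1+O(1).
\end{equation}

Under (H2) we also have $b_1=\frac32\log(1/\delta)+O(1)$. So $\delta$ is comparable to $\sigma^2$, and we replace $\delta$ by $\sigma^2$; this preserves \eqref{bdd}. Under (H1), the mean of $u-2\Lambda(q;\delta,r_0)$ over $|x-q|=\delta$ is $\log(\delta/\sigma)+O(1)$. By \eqref{cap} it is also $O(\sqrt{|\log\delta|})$, so $\log\delta/\log\sigma\to1$. In both cases
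\begin{equation}\label{scales}
\delta^3/\sigma^2\to0,\qquad\delta^2/\sigma\to0 .
\end{equation}

By \eqref{bdd}, $u_n$ is bounded in $H^1_{loc}(M\setminus\{p\})$, while $\max u_n\to\infty$. Hence $u_n\to v$ in $C^\infty_{loc}(M\setminus\{p\})$, where $v-\gamma\Lambda(0;0,r_0)\in H^1(M)$, and $\ell(u_n)\to\ell(v)$. The metric $e^{2v}g$ has curvatures $f$ and $h$, and $X(v)<\infty$ by Fatou's lemma.

\medskip\noindent{\bf Step 2: the bubble.}
Define
\[
w_n(y)=u(q+\delta y)+\log(\sigma\delta),\qquad F_n(y)=\frac{|f(q+\delta y)|}{\sigma^2},\qquad H_n(y)=\frac{|h(q+\delta y)|}\sigma .
\]
By \eqref{bdd}, $w_n+\gamma\log^+|y|$ has bounded Dirichlet integral on $B^+_{r_0/\delta}$ and bounded mean on the unit circle. So $w_n$ converges weakly in $H^1_{loc}$ to some $w\in\mathcal D_\gamma$. Lemma \ref{dyadic} shows that the region $|y|\ge R$ contributes to $\int e^{2w_n}$ and to $\int e^{w_n}$ an amount that tends to $0$ as $R\to\infty$, uniformly in $n$. Hence
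\begin{equation}\label{noneck}
\sigma^2A(u_n)\to A(w),\qquad\sigma L(u_n)\to L(w).
\end{equation}
In particular $G(u_n)\to G_\infty:=c_\infty A(w)+d_\infty L(w)$, and $\eta\to\eta_\infty:=\Phi'(G_\infty)$.

By \eqref{scales}, $F_n$ differs from a polynomial of degree at most two, and $H_n$ from an affine function, by $o(1)$ in $C^\infty_{loc}$. These polynomials are bounded. Indeed,
\[
\Big(\int_{B_1^+}F_n^{1/2}\Big)^2\le\int_{B_1^+}F_ne^{2w_n}\int_{B_1^+}e^{-2w_n}\le CX(u)\le C,
\]
and similarly for $H_n$. Thus $F_n\to F\ge0$ and $H_n\to H\ge0$ in $C^\infty_{loc}$. Being affine and nonnegative on a line, $H$ is constant.

The bounds on $F_n(0)$ and $H_n(0)$ show that $p\in Z$. Under (H1) we have $\delta/\sigma^2\to\infty$, so the bound on $\nabla F_n(0)$ shows that $p\in Z_0$. Under (H2) we have $\nabla F_n\to(0,a)$. We may therefore write $F=ay_2+F_0$, where $F_0\ge0$, and $F_0$ is constant under (H2).

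By elliptic regularity $w_n\to w$ in $C^\infty_{loc}$, and
\[
-\Delta w=\big((1+2\eta_\infty)c_\infty-ay_2-F_0\big)e^{2w},\qquad\partial_\nu w=\big((1+\eta_\infty)d_\infty-H\big)e^w .
\]
By Fatou's lemma $Fe^{2w}\in L^1$, so $(p,v,w)$ is admissible. Under (H2), the second identity of Lemma \ref{poho} gives $a\int y_2e^{2w}=3\pi/4$. Thus $a\int y_2e^{2w}=\beta-\pi\gamma$ in both cases, and the first identity becomes
\begin{equation}\label{mass}
(1+2\eta_\infty)c_\infty A(w)+(1+\eta_\infty)d_\infty L(w)=\beta+\int F_0e^{2w}+HL(w).
\end{equation}
In particular $G_\infty\ge\beta$, since $G_\infty<\beta$ would imply $\eta_\infty=0$ and contradict \eqref{mass}.

\medskip\noindent{\bf Step 3: the added term vanishes.}
Let $\Pi=\frac12\int F_0e^{2w}+HL(w)\ge0$, and put
\[
\mathcal E=W_p(v)+U(w)-\frac{c_\infty}2A(w)-d_\infty L(w).
\]
Apply \eqref{split} with $s=\sigma$. In the Dirichlet integral on its right-hand side, and in the exponential terms of $P(u_n)$, keep only the disjoint regions $M\setminus B_r(0)$ and $B_{R\delta}(q)$. Let $n\to\infty$, and then $r\to0$ and $R\to\infty$. Using \eqref{noneck}, we obtain
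\begin{equation}\label{lower}
\liminf_n\Big(E_n-\beta\log\frac1{\sigma_n}\Big)\ge\mathcal E+\Pi-\Phi(G_\infty).
\end{equation}
On the other hand, we apply Lemma \ref{glue} to $(p,v,w)$. Since $\frac12(\tau^2-1)\ge\tau-1$, it gives
\begin{equation}\label{upper}
\begin{split}
\limsup_n\Big(E_n-\beta\log\frac1{\sigma_n}\Big)&\le\mathcal E+\max_{\tau>0}\big(\beta\log\tau-G_\infty(\tau-1)\big)\\
&=\mathcal E+G_\infty-\beta-\beta\log\frac{G_\infty}\beta .
\end{split}
\end{equation}
By \eqref{mass} we have $\Pi\ge\frac12\big((1+\eta_\infty)G_\infty-\beta\big)$. Also $\Phi(G_\infty)\le\frac15\eta_\infty G_\infty$. Comparing \eqref{lower} with \eqref{upper}, we conclude that
\[
\frac3{10}\eta_\infty G_\infty+\beta\log\frac{G_\infty}\beta\le\frac12(G_\infty-\beta).
\]
This is false if $\beta<G_\infty\le3\beta$, because $\log t>\frac12(t-1)$ for $1<t\le3$. It is also false if $G_\infty>3\beta$, because then $\eta_\infty>5$. Therefore $G_\infty=\beta$.

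It follows that $G(u_n)<2\beta$ for large $n$. So $\cI=I$ near $u_n$, and \emph{$u_n$ solves \eqref{P}}. Moreover, \eqref{mass} now gives $F_0=0$ and $H=0$, while \eqref{lower} and \eqref{upper} give
\begin{equation}\label{limit}
E_n-\beta\log(1/\sigma_n)\to\mathcal E .
\end{equation}

\medskip\noindent{\bf Step 4: the solution is not a local minimizer.}
Let $\xi_n=\Lambda(q;R\delta,R^2\delta)/\log R$. Letting $n\to\infty$ and then $R\to\infty$, we find
\begin{align*}
d^2I(u_n)(\xi_n,\xi_n)&=\|\nabla\xi_n\|^2-2\int_MKe^{2u_n}\xi_n^2-\int_{\dM}\kappa e^{u_n}\xi_n^2\\
&\to-2c_\infty A(w)+2(\beta-\pi\gamma)-d_\infty L(w)\le\beta-2\pi\gamma<0 .
\end{align*}

The sequence of parameters and the critical points were arbitrary. Hence there is $\varepsilon_0>0$ such that, for $\mu,\lambda<\varepsilon_0$, every critical point of $\cI$ at the level $E_{\mu,\lambda}$ solves \eqref{P} and is not a local minimizer of $I$. We let $u^{\mu,\lambda}$ be any of them. By the Gauss--Bonnet formula,
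\begin{equation}\label{abs}
\int_M|K|e^{2u}+\int_{\dM}|\kappa|e^u=2\pi|\chi(M)|+2\int_MK^+e^{2u}+2\int_{\dM}\kappa^+e^u .
\end{equation}
The right-hand side is at most $2\pi|\chi(M)|+2G(u)$, and $G(u)\to\beta$. This proves \eqref{total}. The metric $g_\infty=e^{2v}g$ is complete by Lemma \ref{complete}. So Theorem \ref{T1} holds under (H1) and (H2), and so does Theorem \ref{T2}(b), with $q_n=q$ and $r_n=\delta$.

\medskip\noindent{\bf Step 5: the profile and the energy under (H1).}
Now $w$ has constant curvatures $c_\infty=1-d_\infty^2$ and $d_\infty$. After moving $q$ along $\dM$ by $O(\delta)$ and multiplying $\delta$ by a constant, which does not affect the previous conclusions, we have $w=w_{d_\infty}$ as in \eqref{wd}. Since $F=0$, we have $\delta^2\sigma^{-2}\nabla^2f(q)\to0$. Hence $\delta/\sigma\to0$ if $\nabla^2f(p)\ne0$.

Apply Lemma \ref{glue} to any other admissible triple $(p',v',w)$ and compare with \eqref{limit}. This gives $W_p(v)\le W_{p'}(v')$. So $W_p(v)$ equals a minimum value $W_{\min}$ which does not depend on the sequence.

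It remains to compute
\[
e(d)=U(w_d)-\frac{1-d^2}2A(w_d)-dL(w_d).
\]
We have $\partial_dw_d=O(|y|^{-1})$ and $\nabla\partial_dw_d=O(|y|^{-2})$. When $e$ is differentiated, the terms containing $\partial_dw_d$ therefore cancel by the equation for $w_d$. Thus
\[
e'(d)=dA(w_d)-L(w_d)=-\frac{2\pi}{1+d},
\]
and $e(d)=e(0)-2\pi\log(1+d)$. Now \eqref{limit} reads $E_n+2\pi\log(\sigma_n+\lambda_n)\to W_{\min}+e(0)$. This proves Theorem \ref{T2}(a).\qed

\subsection{Proof of the theorems under (H3)}
Here $\cI=I$, so the critical points given by Proposition \ref{MP} already solve \eqref{P}. We are in case (iii) of Proposition \ref{key}, and $E\le C\log(1/\mu)\le CT$.

\medskip\noindent{\bf Step 1: there is one blow-up point.}
By \eqref{keyineq} we have $\cN\le C\sqrt E$ and $S_1\le CE$. If $D=\delta$, then \eqref{mean}, \eqref{twocircles} and the bound for $b_1$ give
\[
T+S_1\le b_2+C\le b_1+C\cN\le S_1+C\sqrt T,
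\]
which is impossible for large $n$. So $D>\delta$, and $D$ is comparable to $\varrho(x_n)$. Hence
\[
4\pi T+\frac\pi2S_1=-2\pi\log\big(k\varrho(x_n)^{1/4}\big)+O(1)\ge-2\pi\log m_\mu-C .
\]
Comparing \eqref{keyineq} with Lemma \ref{upper3}, we obtain $E=-2\pi\log m_\mu+O(1)$ and
\begin{equation}\label{bdd3}
k\varrho(x_n)^{1/4}\ge m_\mu/C,\qquad\|z\|_{H^1}+Y(u)+|b_2-u(x_n)|+|S_1-b_1|\le C .
\end{equation}
As before, $\max u_n\to\infty$ and $u_n\to v$ in $C^\infty_{loc}(M\setminus\{p\})$. Near $p$, the function $v+\gamma\log|x|$ is of class $H^1$, with $\gamma=2$ if $p\notin\dM$ and $\gamma=1$ if $p\in\dM$.

By \eqref{bdd3} and \eqref{twocircles}, $b_2-\bar u(x_n,D)=T+S_2+O(1)$. By \eqref{cap} applied to $z$, the same difference is $2S_2+O(\sqrt{S_2})$. Thus $S_2=T+O(\sqrt T)$, and so
\[
D/\delta\to\infty,\qquad\delta^3/k\to0 .
\]

\medskip\noindent{\bf Step 2: the total curvature.}
The first inequality in \eqref{bdd3} gives $K\le Ck$ on $B_{D/2}(x_n)$. Let $w_n(y)=u(x_n+\delta y)-u(x_n)$. Then $w_n+2\log^+|y|$ has bounded Dirichlet integral on $B_{D/\delta}$ and bounded mean on the unit circle. By Lemma \ref{dyadic}, the integral of $K^+e^{2u}$ over $B_{D/2}(x_n)$ is bounded, and the part outside $B_{R\delta}(x_n)$ tends to $0$ as $R\to\infty$, uniformly in $n$.

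Outside $B_{D/2}(x_n)$ we have $e^\phi\le C/\max\{|x-q|,D\}$ if $p\in\dM$, and $\phi\le C$ otherwise. We apply Lemma \ref{dyadic} on $O(1+S_1)$ dyadic half-annuli, and the Moser--Trudinger inequality on $B^+_{2D}(q)$ and away from $p$. This gives
\[
\int_{M\setminus B_{D/2}(x_n)}K^+e^{2u}\le C\mu(1+S_1)e^{C\sqrt{S_1}}\to0,
\]
because $S_1\le C\log(1/\mu)$. Finally, $\int_{\dM}\kappa^+e^u\le\lambda\int_{\dM}\zeta e^u\to0$. By \eqref{abs} the total curvature is bounded, and so $X(v)<\infty$.

\medskip\noindent{\bf Step 3: the bubble.}
Let $\mathcal F_n(y)=K(x_n+\delta y)/k$. Since $\delta^3/k\to0$, the argument of Step 2 in Section \ref{S42} shows that $\mathcal F_n$ converges in $C^\infty_{loc}(\R^2)$ to a polynomial $\mathcal F$ of degree at most two. We have $\mathcal F(0)=1$ and $\mathcal F\le C$. Also $w_n\to w$ in $C^\infty_{loc}(\R^2)$, where
\[
-\Delta w=\mathcal Fe^{2w},\qquad\mathcal Fe^{2w}\in L^1,\qquad\nabla(w+2\log^+|y|)\in L^2 .
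\]
Being bounded above, $\mathcal F$ attains its maximum at some point $y_0$, and $(y-y_0)\cdot\nabla\mathcal F=2(\mathcal F-\mathcal F(y_0))\le0$. Lemma \ref{poho}, with $\gamma=2$ and with the origin moved to $y_0$, gives $\int(\mathcal F-\mathcal F(y_0))e^{2w}=0$. Hence $\mathcal F\equiv1$.

By the choice of $x_n$ we have $w\le w(0)=0$, so $w=-\log(1+|y|^2/4)$ by \cite{CL}. This is the profile in Theorem \ref{T2}(c), with $q_n=x_n$ and $r_n=2\delta$. By Step 2 the positive curvature tends to $4\pi$, and \eqref{abs} gives \eqref{total}. The test function $\Lambda(x_n;R\delta,R^2\delta)/\log R$ makes the second variation tend to $-8\pi$. So $u_n$ is not a local minimizer for large $n$, and Theorem \ref{T1} follows as in Section \ref{S42}.

\medskip\noindent{\bf Step 4: the position of the blow-up point.}
If $f$ has no interior zero, then $p\in\dM$ and $h(p)<0$. Since $X(v)<\infty$, the boundary has finite length near $p$, and $g_\infty$ is not complete.

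If $f$ has an interior zero, then $m_\mu\ge c\mu$. By \eqref{bdd3} we get $\varrho(x_n)\ge c$ and $k/\mu\to\vartheta\in(0,1]$. So $p\notin\dM$ and $|f|\le C|x|^2$ near $p$, and $g_\infty$ is complete by Lemma \ref{complete}. It remains to prove that $\vartheta=1$.

At an interior zero of $f$, define $W_p$ and $U$ as before, with $\R^2$ in place of $\R^2_+$, with $2\pi$ in place of $\pi$, and with $\gamma=2$ and $a=0$. Then \eqref{split} holds with $\beta=4\pi$. The proof of Lemma \ref{glue} in the case (H1) applies without change if we take $s=\sqrt\mu/\tau$ and discard the nonpositive term $-\lambda L$.

The functions $u(x_n+\delta y)+\log(\sqrt\mu\,\delta)$ converge to $\tilde w=w-\frac12\log\vartheta$, and $A(\tilde w)=4\pi/\vartheta$. We therefore obtain
\begin{align*}
\limsup_n\Big(E_n-2\pi\log\frac1{\mu_n}\Big)&\le W_p(v)+U(\tilde w)+\max_{\tau>0}\Big(4\pi\log\tau-\frac{2\pi}\vartheta\tau^2\Big)\\
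&=W_p(v)+U(\tilde w)-2\pi+2\pi\log\vartheta .
\end{align*}
On the other hand, $\mu A(u_n)\to A(\tilde w)$ by Lemma \ref{dyadic}, $\lambda L(u_n)\to0$, and $|f(x_n+\delta y)|/\mu\to1-\vartheta$. The argument that gave \eqref{lower} now gives
\[
\liminf_n\Big(E_n-2\pi\log\frac1{\mu_n}\Big)\ge W_p(v)+U(\tilde w)+\frac{1-\vartheta}2A(\tilde w)-\frac12A(\tilde w)=W_p(v)+U(\tilde w)-2\pi .
\]
Hence $\vartheta=1$. This completes the proof of Theorems \ref{T1} and \ref{T2}.\qed

\end{document}
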